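\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\hook{\mathord{\upharpoonright}}
\def\Null{\mathcal N}
\def\UN{\mathcal{UN}}
\def\SN{\mathcal{SN}}
\def\Lc{\mathbf{Lc}}
\def\ZFC{\mathsf{ZFC}}
\def\CH{\mathsf{CH}}
\def\mfc{\mathfrak c}
\def\mfb{\mathfrak b}
\def\mfd{\mathfrak d}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}

\title[The Universally Null Ideal]{The Covering Number and the Tukey Type of the Universally Null Ideal}
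\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goto asked for the covering number of the ideal $\UN$ of universally null sets in the Laver and Mathias models. I show that it is $\aleph_1$ in both. I also prove that if there is a universally null set of size $\mfc$, then $\UN$ is Tukey equivalent to the product of $\mfc$ copies of the null ideal $\Null$. This gives partial answers to his two other questions. The equality $\add(\UN)=\add(\Null)$ holds whenever $\mfc\leq\aleph_2$, and the cofinality of the strong measure zero ideal is at most that of $\UN$ whenever $\mfc^{<\mfc}=\mfc$. Both conclusions hold after any finite support iteration of nontrivial c.c.c.\ posets whose length has uncountable cofinality.
\end{abstract}

\section{Introduction}

Several classical notions of smallness come from intersecting a large family of ideals with Borel bases. The null ideals of all atomless Borel probability measures on $2^\omega$ intersect in the $\sigma$-ideal $\UN$ of \emph{universally null} sets. The null ideals of all Hausdorff measures intersect in the smaller $\sigma$-ideal $\SN$ of \emph{strong measure zero} sets. Neither contains an uncountable Borel set. Their cardinal characteristics therefore fall outside Cicho\'n's diagram, and their cofinalities can exceed the continuum.

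A good deal is known about $\SN$. For example, Carlson \cite{Carlson} proved $\add(\Null)\leq\add(\SN)$, and Yorioka \cite{Yorioka} showed that under $\CH$ the cofinality of $\SN$ is the dominating number of $\omega_1^{\omega_1}$. The characteristics of $\UN$ were recently studied by Goto \cite{Goto}. His paper ends with three questions, numbered 6.1--6.3 there.
\begin{enumerate}
\item What is $\cov(\UN)$ in the Laver model and in the Mathias model?
\item Does $\cof(\SN)\leq\cof(\UN)$ hold?
\item Is $\add(\Null)<\add(\UN)$ consistent?
\end{enumerate}
In this note I answer the first question completely and the other two in part.

The partial answers come from a computation of the Tukey type of $\UN$. Write $\Null^\mfc$ for the set of functions from $\mfc$ to $\Null$, ordered by inclusion at every coordinate.

\begin{theorem}\label{intro1}
If there is a universally null set of size $\mfc$, then $\UN$ is Tukey equivalent to $\Null^\mfc$.
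\end{theorem}

The hypothesis cannot be dropped, as the Sacks model shows. It is often satisfied, however, and when it fails other arguments are sometimes available.

\begin{theorem}\label{intro2}
\begin{enumerate}
\item If $\mfc\leq\aleph_2$, then $\add(\UN)=\add(\Null)$.
\item If $\mfc^{<\mfc}=\mfc$, then $\cof(\SN)\leq\cof(\UN)$.
\item Both conclusions hold after any finite support iteration of nontrivial c.c.c.\ posets whose length has uncountable cofinality.
\end{enumerate}
\end{theorem}

I do not know whether either conclusion is a theorem of $\ZFC$. For the first question there is no such reservation.

\begin{theorem}\label{intro3}
In the Laver model and in the Mathias model, $2^\omega$ is the union of $\aleph_1$ universally null sets. Thus $\cov(\UN)=\aleph_1$ in both models.
\end{theorem}

By contrast, $\cov(\UN)=\aleph_2$ in the Sacks model, where every universally null set has size at most $\aleph_1$ by a theorem of Miller \cite{Miller}.

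Section 2 proves Theorem \ref{intro1}. Its main step is a coding lemma that writes an arbitrary real into a point of a given compact set of positive measure. Section 3 derives Theorem \ref{intro2}. Section 4 proves Theorem \ref{intro3} for a wider class of iterations, and Section 5 records what is left open. The remainder of this section fixes notation and collects the results that will be quoted.

My references for forcing and cardinal characteristics are \cite{BJ} and \cite{Blass}. The usual measure on $2^\omega$ is $\lambda$, and $[\sigma]$ is the basic open set determined by a string $\sigma$. A subset of a Polish space is universally null if it has outer measure zero for every finite atomless Borel measure on that space. This property is invariant under Borel isomorphisms, so I move freely between uncountable Polish spaces. Every atomless Borel probability measure on $2^\omega$ is carried to $\lambda$ by a Borel automorphism \cite[Theorem 17.41]{Kechris}. In particular every set of size less than $\non(\Null)$ is universally null.

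Given relational systems $\mathbf R=(X,Y,\sqsubset)$ and $\mathbf R'=(X',Y',\sqsubset')$, write $\mathbf R\leq_T\mathbf R'$ if there are maps $\Phi:X\to X'$ and $\Psi:Y'\to Y$ such that $\Phi(x)\sqsubset' y$ implies $x\sqsubset\Psi(y)$. In that case $\mfb(\mathbf R')\leq\mfb(\mathbf R)$ and $\mfd(\mathbf R)\leq\mfd(\mathbf R')$. Tukey equivalence, $\equiv_T$, means that both reductions exist. An ideal $\mathcal I$ is identified with $(\mathcal I,\mathcal I,\subseteq)$, so that $\mfb(\mathcal I)=\add(\mathcal I)$ and $\mfd(\mathcal I)=\cof(\mathcal I)$.

For a cardinal $\tau\geq1$, the power $\mathbf R^\tau$ is $(X^\tau,Y^\tau)$ with the relation $\sqsubset$ required at every coordinate. It is monotone with respect to $\leq_T$ in both $\mathbf R$ and $\tau$, and $\mfb(\mathbf R^\tau)=\mfb(\mathbf R)$.

Put $H(k)=(k+1)2^{3k+2}$. A \emph{slalom} is a function $S:\omega\to[\omega]^{<\omega}$ with $|S(k)|\leq H(k)$ for all $k$. For $\varphi\in\omega^\omega$, the notation $\varphi\in^*S$ means that $\varphi(k)\in S(k)$ for all but finitely many $k$. Let $\Lc$ be the resulting relational system. The next fact holds for any width $H$ that tends to infinity.

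\begin{fact}[Bartoszy\'nski \cite{Bar}, Fremlin \cite{Fremlin}; see {\cite[Section 2.3]{BJ}}]\label{loc}
$\Lc\equiv_T\Null$.
\end{fact}

\begin{fact}[Grzegorek \cite{Grz}]\label{grz}
There is a universally null set of size $\non(\Null)$.
\end{fact}

\begin{fact}[Plewik \cite{Plewik}, Rec\l aw \cite{Reclaw}]\label{scale}
If $L\subseteq\omega^\omega$ is well-ordered by strict eventual domination $<^*$, then $L$ is universally null.
\end{fact}

Here is the short proof of the last fact. Suppose that $L$ is not null for a finite atomless measure $\mu$. Passing to an initial segment, assume that all proper initial segments of $L$ are null. Let $E$ be a Borel hull of $L$, so that a Borel subset of $E$ is null as soon as its intersection with $L$ is. For each $f\in L$ the set $\{g\in E: f\not<^*g\}$ is then null. The set of $f\in E$ with this property is Borel and contains $L$, so it is conull in $E$. By Fubini's theorem, $f<^*g$ for almost all pairs in $E\times E$. By symmetry also $g<^*f$ for almost all pairs, which is absurd.

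\section{The Tukey Type of the Universally Null Ideal}

Theorem \ref{intro1} is the case $\tau=\mfc$ of the following.

\begin{theorem}\label{tukey}
\begin{enumerate}
\item $\UN\leq_T\Null^\mfc$ and $\SN\leq_T\Null^\mfd$.
\item If there is a universally null set of size $\tau\geq\cof(\Null)$, then $\Null^\tau\leq_T\UN$.
\end{enumerate}
\end{theorem}

Part (1) is a routine form of the ideas in \cite{Carlson} and \cite{Yorioka}, and I claim no novelty for it. The work lies in part (2). I begin with a standard observation about images of measures, which is needed again in Section 4.

\begin{lemma}\label{fibres}
Let $f:Y\to Y'$ be a Borel map between Polish spaces, and let $Z\subseteq Y'$ be universally null.
\begin{enumerate}
\item For every finite Borel measure $\mu$ on $Y$ there is a countable set $C$ such that $f^{-1}[Z\setminus C]$ is $\mu$-null.
\item If $X\subseteq f^{-1}[Z]$ and $X\cap f^{-1}\{z\}$ is universally null for each $z\in Z$, then $X$ is universally null.
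\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the set of atoms of the image measure $f_*\mu$. The restriction of $f_*\mu$ to $Y'\setminus C$ is atomless, so it vanishes on a Borel superset of $Z$. This gives (1). For (2), apply (1) to an atomless $\mu$. Up to a $\mu$-null set, $X$ is the union of countably many of its fibres, and each of these is $\mu$-null.
\end{proof}

\begin{lemma}\label{power}
If there is a universally null set of size $\tau$, then $\UN^\tau\leq_T\UN$.
\end{lemma}

\begin{proof}
Let $\{z_i:i<\tau\}$ be such a set, listed without repetition. Send $\langle X_i:i<\tau\rangle$ to $\bigcup_{i<\tau}\{z_i\}\times X_i$. This set is universally null by Lemma \ref{fibres}, applied to the first projection. In the other direction, send a universally null $Y\subseteq2^\omega\times2^\omega$ to the sequence of its vertical sections at the points $z_i$.
\end{proof}

Next comes the coding lemma. It uses the array of independent events from Bartoszy\'nski's proof of Fact \ref{loc}. That proof finds a point of a given compact set that lies in infinitely many selected events. Here I control which of the events occur, so that the point spells out a prescribed real.

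\begin{lemma}\label{coding}
There are Borel functions $f_{\varphi,n}:2^\omega\to2^\omega$, for $\varphi\in\omega^\omega$ and $n<\omega$, with the following property. For every compact $K\subseteq2^\omega$ of positive measure there is a slalom $S_K$ such that, whenever $\varphi\notin^*S_K$, we have $f_{\varphi,n}[K]=2^\omega$ for some $n$.
\end{lemma}

\begin{proof}
By regrouping coordinates, identify the domain $2^\omega$ with the space of arrays $w=\langle w(k,j):k,j<\omega\rangle$ in which $w(k,j)$ is a binary string of length $k+1$. Under $\lambda$ the entries are independent and uniformly distributed.

Say that $w$ \emph{hits $\varphi$ at $k$} if $w(k,\varphi(k))=0^k{}^\frown b$ for some bit $b$, and call $b$ the \emph{value} of the hit. This event has probability $2^{-k}$. If $w$ hits $\varphi$ at infinitely many $k\geq n$, let $f_{\varphi,n}(w)$ list the values of those hits in order. Otherwise let $f_{\varphi,n}(w)$ be the zero sequence. These functions are Borel.

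Fix $K$. An \emph{assignment} is a finite partial array $t$. Let $[t]$ be the set of arrays extending $t$, and put
\[
p(t)=\frac{\lambda(K\cap[t])}{\lambda([t])}.
\]
If $(k,j)\notin\dom(t)$ and $b<2$, let $t*(k,j,b)$ be the extension of $t$ that has the entry $0^k{}^\frown b$ at $(k,j)$.

\begin{claim}\label{bessel}
For fixed $t$, $k$ and $b$, at most $2^{3k+1}$ numbers $j$ with $(k,j)\notin\dom(t)$ satisfy $p(t*(k,j,b))<p(t)-2^{-k}$.
\end{claim}

\begin{proof}[Proof of Claim]
Work with the normalized measure on $[t]$. The events $E_j=[t*(k,j,b)]$ are independent and have probability $\pi=2^{-k-1}$. Hence the functions $(1_{E_j}-\pi)/\sqrt{\pi(1-\pi)}$ are orthonormal. The inner product of the $j$th function with $1_K$ is
\[
\sqrt{\pi/(1-\pi)}\,\bigl(p(t*(k,j,b))-p(t)\bigr).
\]
Bessel's inequality gives $\sum_j\bigl(p(t*(k,j,b))-p(t)\bigr)^2\leq2^{k+1}$. At most $2^{k+1}\cdot2^{2k}$ terms of this sum can exceed $2^{-2k}$.
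\end{proof}

Enumerate all assignments as $t_0,t_1,\dots$. Let $S_K(k)$ consist of those $j$ that satisfy the inequality in Claim \ref{bessel} for some $b<2$ and some $t\in\{t_0,\dots,t_k\}$. Then $|S_K(k)|\leq H(k)$, so $S_K$ is a slalom.

Now suppose that $\varphi(k)\notin S_K(k)$ for infinitely many $k$. An \emph{$m$-stem} is an assignment with domain $\{(k,\varphi(k)):k<m\}$. Call an $m$-stem $t$ \emph{good} if $p(t)>2^{1-m}$.

\begin{claim}\label{step}
For every good $m$-stem $t$ and every $b<2$, there are $k\geq m$ and a good $(k+1)$-stem $u\supseteq t$ which has no hit in $[m,k)$ and has a hit of value $b$ at $k$.
\end{claim}

\begin{proof}[Proof of Claim]
Choose $k\geq m$ such that $t\in\{t_0,\dots,t_k\}$, $\varphi(k)\notin S_K(k)$ and $2^{1-k}<p(t)-2^{1-m}$. Put $t'=t*(k,\varphi(k),b)$. By the definition of $S_K$,
\[
p(t')\geq p(t)-2^{-k}>2^{1-m}+2^{-k}.
\]
The number $p(t')$ is the average of $p(u)$ over the $(k+1)$-stems $u\supseteq t'$. The proportion of these stems with a hit in $[m,k)$ is at most $\sum_{l\geq m}2^{-l}=2^{1-m}$. The other stems therefore contribute more than $2^{-k}$ to the average. One of them has $p(u)>2^{-k}$, and so it is good.
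\end{proof}

Choose $n$ with $2^{1-n}<\lambda(K)$. The average of $p$ over the $n$-stems is $\lambda(K)$, so there is a good $n$-stem $u_0$. Given $z\in2^\omega$, apply Claim \ref{step} repeatedly to obtain good stems $u_0\subseteq u_1\subseteq\cdots$, where $u_{i+1}$ adds exactly one hit, of value $z(i)$. The sets $K\cap[u_i]$ are nonempty, compact and decreasing. Any $w$ in their intersection satisfies $f_{\varphi,n}(w)=z$.
\end{proof}

Before going on, let me record a characterization of $\add(\Null)$ that comes with the lemma.

\begin{corollary}
The cardinal $\add(\Null)$ is the least size of a family of Borel functions from $2^\omega$ to $2^\omega$ such that every compact set of positive measure is mapped onto $2^\omega$ by some member of the family.
\end{corollary}

\begin{proof}
For one inequality take the $f_{\varphi,n}$, with $\varphi$ ranging over an $\in^*$-unbounded family of size $\add(\Null)$. For the other, note that every Borel function has a null fibre. Given fewer than $\add(\Null)$ functions, some compact set of positive measure misses a fibre of each.
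\end{proof}

\begin{proof}[Proof of Theorem \ref{tukey}]
I prove (2) first. Fix compact sets $K_\xi$ of positive measure, for $\xi<\cof(\Null)$, such that every null set is disjoint from one of them. Fix also distinct reals $z_\xi$, for $\xi<\cof(\Null)$, that form a universally null set $Z$.

Whenever $\varphi\notin^*S_{K_\xi}$, use Lemma \ref{coding} to choose $w_{\varphi,\xi}\in K_\xi$ and $n_{\varphi,\xi}<\omega$ with
\[
f_{\varphi,n_{\varphi,\xi}}(w_{\varphi,\xi})=z_\xi.
\]
Let $\Phi(\varphi)$ be the set of all the points $w_{\varphi,\xi}$ chosen for $\varphi$. For each $n$, the function $f_{\varphi,n}$ maps the set of those points with $n_{\varphi,\xi}=n$ injectively into $Z$. By Lemma \ref{fibres}, $\Phi(\varphi)$ is a countable union of universally null sets, so it belongs to $\UN$.

Given $Y\in\UN$, choose $\xi$ with $Y\cap K_\xi=\emptyset$ and put $\Psi(Y)=S_{K_\xi}$. If $\varphi\notin^*\Psi(Y)$, then $w_{\varphi,\xi}\in\Phi(\varphi)\setminus Y$. Thus $\Lc\leq_T\UN$. By Fact \ref{loc} and Lemma \ref{power},
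\[
\Null^\tau\equiv_T\Lc^\tau\leq_T\UN^\tau\leq_T\UN.
\]

Now for (1). There are $\mfc$ atomless Borel probability measures $\mu$ on $2^\omega$. For each of them fix a Borel automorphism $h_\mu$ that carries $\mu$ to $\lambda$. The maps
\[
X\mapsto\langle h_\mu[X]\rangle_\mu\qquad\text{and}\qquad\langle N_\mu\rangle_\mu\mapsto\bigcap_\mu h_\mu^{-1}[N_\mu]
\]
witness $\UN\leq_T\Null^\mfc$.

Finally, let $D$ be a family of $\mfd$ increasing functions such that every element of $\omega^\omega$ lies everywhere below one of them. Enumerate $2^{<\omega}$ as $\{\sigma_j:j<\omega\}$, and put $e(k)=H(0)+\dots+H(k)$. For $X\in\SN$ and $d\in D$, choose $\varphi_{X,d}\in\omega^\omega$ so that $\sigma_{\varphi_{X,d}(k)}$ has length $d(e(k))$ and every $x\in X$ extends infinitely many of these strings. To a sequence of slaloms $\langle S_d:d\in D\rangle$ associate the set
\[
Y=\bigcap_{d\in D}\ \bigcup_{k<\omega}\ \bigcup\bigl\{[\sigma_j]:j\in S_d(k)\text{ and }|\sigma_j|=d(e(k))\bigr\}.
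\]
For a fixed $d$, the strings used at level $k$ can be indexed by distinct numbers $i\in[e(k)-H(k),e(k))$, and the string with index $i$ has length at least $d(i)$. Hence $Y\in\SN$. If $\varphi_{X,d}\in^*S_d$ for every $d$, then $X\subseteq Y$. This shows $\SN\leq_T\Lc^\mfd\equiv_T\Null^\mfd$.
\end{proof}

\section{Consequences for Additivity and Cofinality}

Goto's second and third questions are both decided by the presence of one large universally null set.

\begin{theorem}\label{large}
If there is a universally null set of size $\cof(\Null)$, then $\add(\UN)=\add(\Null)$ and $\cof(\SN)\leq\cof(\UN)$.
\end{theorem}

\begin{proof}
Since $\mfd\leq\cof(\Null)$, Theorem \ref{tukey} gives
\[
\SN\leq_T\Null^\mfd\leq_T\Null^{\cof(\Null)}\leq_T\UN\leq_T\Null^\mfc.
\]
The inequality between the cofinalities follows. So does the equality of the additivities, because $\mfb(\Null^\tau)=\add(\Null)$ for every $\tau\geq1$.
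\end{proof}

By Facts \ref{grz} and \ref{scale}, the hypothesis holds if $\non(\Null)=\cof(\Null)$ or if $\mfb=\cof(\Null)$. Here is a third sufficient condition.

\begin{lemma}\label{covlarge}
If $\cov(\UN)\leq\non(\Null)$, then there is a universally null set of size $\mfc$.
\end{lemma}

\begin{proof}
Cover $2^\omega$ by universally null sets $X_i$, for $i<\non(\Null)$. By Fact \ref{grz} there are distinct reals $z_i$, for $i<\non(\Null)$, that form a universally null set. Then $\bigcup_i\{z_i\}\times X_i$ is universally null by Lemma \ref{fibres}, and it projects onto $2^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
(1) Theorem \ref{tukey}(1) gives $\add(\Null)\leq\add(\UN)$. Also $\add(\UN)\leq\non(\Null)$, since singletons are universally null. This settles the case $\non(\Null)=\aleph_1$. Otherwise $\non(\Null)=\cof(\Null)=\aleph_2$, and Theorem \ref{large} applies.

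(2) By Theorem \ref{large}, I may assume that every universally null set has size less than $\mfc$. Then $\cof(\SN)\leq|\UN|\leq\mfc^{<\mfc}=\mfc$. The hypothesis also implies that $\mfc$ is regular, so $\mfc\leq\cov(\UN)\leq\cof(\UN)$.

(3) Let $\delta$ be the length of the iteration, and let $V_\alpha$ be the model at stage $\alpha$. Each measure $\mu$ of the final model is coded in $V_\beta$ for all large $\beta<\delta$. A Cohen real over $V_\beta$ appears by stage $\beta+\omega$, and if $\mu$ is atomless, it makes $2^\omega\cap V_\beta$ $\mu$-null. Hence every $2^\omega\cap V_\alpha$ with $\alpha<\delta$ is universally null in the final model. It follows that $\cov(\UN)\leq\cf(\delta)\leq\non(\Null)$. Now apply Lemma \ref{covlarge} and Theorem \ref{large}.
\end{proof}

\begin{remark}
Diagonalization gives $\mfd(\Null^\mfc)>\mfc$. So when $\mfc^{<\mfc}=\mfc$ there are exactly two possibilities. Either every universally null set has size less than $\mfc$ and $\cof(\UN)=\mfc$, or $\UN\equiv_T\Null^\mfc$ and $\cof(\UN)>\mfc$. The Sacks model over $\mathsf{GCH}$ realizes the first.
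\end{remark}

\section{Covering the Reals in the Laver and Mathias Models}

This section proves the following theorem. It contains Theorem \ref{intro3}, since Laver and Mathias forcing are proper and have the Laver property.

\begin{theorem}\label{cover}
Assume $\CH$. Let $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\omega_2\rangle$ be a countable support iteration of proper posets of size at most $\aleph_1$ with the Laver property. Suppose that one of the following holds.
\begin{enumerate}
\item[(M)] $\dot{\mathbb Q}_\beta$ is Mathias forcing for every $\beta$ of cofinality $\omega_1$.
\item[(L)] $\dot{\mathbb Q}_\beta$ is Laver forcing for every $\beta$ of cofinality $\omega_1$.
\end{enumerate}
Then $\mathbb P_{\omega_2}$ forces $\cov(\UN)=\aleph_1$.
\end{theorem}

The same sets will cover the reals in both cases. The reasons why they are universally null differ. In case (M), sets of size $\aleph_1$ are universally null, and the proof uses this directly. In the Laver model the ground model reals are not even Lebesgue null \cite{JS}. There I use instead that new reals compute the generic reals.

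Recall that an extension $W'$ of $W$ has the \emph{Laver property} over $W$ if the following holds. Whenever $g\in\omega^\omega\cap W'$ is bounded by a function in $W$, there is $S\in W$ with $|S(j)|\leq2^j$ and $g(j)\in S(j)$ for all $j$.

\subsection{Approximating Reals over One Step}

I view a Laver condition as a tree of increasing sequences. A Mathias condition $(s,A)$ is identified with the tree of increasing sequences that extend $s$ and take their remaining values in $A$. For a node $t$ of a condition $T$, let $T_t$ be the subtree of nodes comparable with $t$. Both forcings have \emph{pure decision}: a name for an element of a given finite set can be decided without lengthening the stem \cite[Sections 7.3 and 7.4]{BJ}.

Throughout this subsection, $r\in\omega^\omega$ is Laver or Mathias generic over a model $W$. The model $W'$ has the Laver property over $W[r]$, and $x\in2^\omega\cap W'$.

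The first lemma is essentially the main step in Laver's proof of the consistency of the Borel conjecture \cite{Laver}. See \cite{Baumgartner} for the Mathias version.

\begin{lemma}\label{approx}
There is a condition $T$ in the generic filter with the following property. In $W$ one can assign finite sets $Q_s\subseteq2^\omega$ and numbers $h(s,m)$, for $m<\omega$, to the nodes $s\in T$ extending the stem, in such a way that
\begin{enumerate}
\item[$(*)$] if $s=r\hook j$ extends the stem of $T$ and $r(j)\geq h(s,m)$, then $x\hook m=q\hook m$ for some $q\in Q_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Laver property to $j\mapsto x\hook r(j)$. It gives $S\in W[r]$ such that each $S(j)$ is a $2^j$-tuple of binary strings of length $r(j)$, one of which is $x\hook r(j)$. Take a name $\dot S$ and a condition in the generic filter forcing that each $\dot S(j)$ is a tuple of this shape. I work in $W$ below that condition.

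Once a stem $t$ of length $j+1$ is fixed, there are only finitely many possibilities for $\dot S(j)$. Pure decision and fusion therefore give densely many conditions $T$ such that, for every $t\in T$ properly extending the stem,
\[
T_t\Vdash\dot S(|t|-1)=\langle\sigma_{t,i}:i<2^{|t|-1}\rangle
\]
for some strings $\sigma_{t,i}$. For Laver forcing, treat the levels of the tree one at a time. For Mathias forcing, choose the elements of the infinite part in increasing order, and treat the finitely many nodes ending in each element as soon as it is chosen.

Shrink $T$ further so that, for every $s\in T$ extending the stem and every $i<2^{|s|}$, the strings $\sigma_{s^\frown k,i}$ converge to a point $q_{s,i}\in2^\omega$ as $k\to\infty$ with $s^\frown k\in T$. For Laver forcing, thin out each set of successors by compactness. For Mathias forcing, diagonalize over the countably many pairs $(s,i)$.

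Put $Q_s=\{q_{s,i}:i<2^{|s|}\}$. Choose $h(s,m)\geq m$ so large that $\sigma_{s^\frown k,i}\hook m=q_{s,i}\hook m$ for all $i$, whenever $s^\frown k\in T$ and $k\geq h(s,m)$. By density some such $T$ lies in the generic filter. For this $T$ and $j$ at least the length of its stem, $x\hook r(j)$ is one of the strings $\sigma_{r\hook(j+1),i}$. This gives $(*)$.
\end{proof}

The next consequence is familiar. Concentration arguments of this kind are used, for instance, in \cite{RZ}.

\begin{lemma}\label{conc}
There is a set $Q\subseteq2^\omega$, belonging to $W$ and countable there, such that $x$ lies in every open set that is coded in $W$ and contains $Q$.
\end{lemma}

\begin{proof}
Let $Q$ be the union of the sets $Q_s$ from Lemma \ref{approx}. Suppose that $U\supseteq Q$ is open and coded in $W$. In $W$, choose numbers $m(s)$ such that $[q\hook m(s)]\subseteq U$ for all $q\in Q_s$. By genericity, there is $s=r\hook j$ extending the stem of $T$ with $r(j)\geq h(s,m(s))$. Then $x\in U$ by $(*)$.
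\end{proof}

For Laver forcing one can say more. When $W'=W[r]$, the following is Gray's theorem that a Laver real is minimal \cite{Gray}. I need it for reals that appear later in the iteration.

\begin{lemma}\label{decode}
If $r$ is Laver generic and $x\notin W$, then $r=f(x)$ for a Borel function $f$ coded in $W$.
\end{lemma}

\begin{proof}
Fix $T$, $Q_s$ and $h$ as in Lemma \ref{approx}. Working in $W$ below any $T'\leq T$, construct distinct nodes $t_0,t_1,\dots$ of $T'$ and numbers $m_0<m_1<\cdots$ as follows. The node $t_0$ is the stem of $T'$. Writing $Q^n=Q_{t_0}\cup\dots\cup Q_{t_n}$, require that
\begin{enumerate}
\item[(a)] distinct points of $Q^n$ differ below $m_n$;
\item[(b)] $t_{n+1}=s^\frown k$ for some $s\in\{t_0,\dots,t_n\}$ and some $k\geq h(s,m_n)$.
\end{enumerate}
By bookkeeping, arrange that each $t_i$ serves as $s$ infinitely often. The initial segments of the $t_n$ then form a Laver condition below $T'$. By density, a condition of this form is in the generic filter. Fix it, together with its nodes $t_n$ and numbers $m_n$.

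Let $s_n$ be the longest initial segment of $r$ among $t_0,\dots,t_n$. The next initial segment of $r$ is $t_{n'+1}$ for some $n'\geq n$. By (b) and $(*)$, $x$ agrees with a point of $Q_{s_n}$ below $m_{n'}$, and hence below $m_n$. By (a) there is exactly one point $q_n\in Q^n$ that agrees with $x$ below $m_n$. So $q_n\in Q_{s_n}$.

If $t_{n+1}$ is not an initial segment of $r$, then $s_{n+1}=s_n$. In that case $q_{n+1}$ lies in $Q^n$ and agrees with $x$ below $m_n$, so $q_{n+1}=q_n$. On the other hand, the points $q_n$ belong to $W$ and converge to $x\notin W$, so $q_{n+1}\neq q_n$ for infinitely many $n$. Therefore
\[
r=\bigcup\{t_{n+1}:q_{n+1}\neq q_n\}.
\]
This recipe uses only $x$ and the sequences $\langle t_n,m_n,Q^n:n<\omega\rangle\in W$. It defines the required Borel function, which is given a constant value wherever the recipe fails to produce an element of $\omega^\omega$.
\end{proof}

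\subsection{The Covering Sets}

Let $G$ be generic for the iteration in Theorem \ref{cover}, and work in $V[G]$. Write $V_\alpha$ for the model at stage $\alpha$, and put $R_\alpha=2^\omega\cap V_\alpha$. For $\beta<\omega_2$ of cofinality $\omega_1$, let $r_\beta$ be the Mathias or Laver real added over $V_\beta$. I use the following standard facts about such iterations; see \cite{Abraham} and \cite[Chapter 6]{BJ}.
\begin{enumerate}
\item Cardinals and cofinalities are preserved, and $|R_\alpha|=\aleph_1$ for $\alpha<\omega_2$.
\item If $\beta\leq\omega_2$ has uncountable cofinality, then $R_\beta=\bigcup_{\alpha<\beta}R_\alpha$.
\item $V[G]$ has the Laver property over every $V_\alpha$.
\end{enumerate}
By (3), the lemmas of the previous subsection apply with $W=V_\beta$, $r=r_\beta$ and $W'=V[G]$.

For $\alpha<\omega_2$ enumerate $R_\alpha$ as $\{y^\alpha_i:i<\omega_1\}$. Countable sequences of reals, Borel sets and Borel functions are all coded by elements of $2^\omega$ in a fixed standard way. Let $\chi$ be a large regular cardinal. For each $x\in2^\omega$, choose a countable $N_x\prec H(\chi)$ containing $x$, the array $\langle y^\alpha_i\rangle$ and the sequence $\langle r_\beta\rangle$. Put $A_x=N_x\cap\omega_2$. For $\zeta<\omega_1$ define
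\[
X_\zeta=\{x\in2^\omega:\otp(A_x)\leq\zeta\}.
\]
These $\aleph_1$ sets cover $2^\omega$. Since $\UN$ is a proper $\sigma$-ideal, Theorem \ref{cover} follows once each $X_\zeta$ is shown to be universally null.

\begin{lemma}\label{model}
Let $x\in X_\zeta$ and $\beta\in A_x\cup\{\omega_2\}$.
\begin{enumerate}
\item If $\cf(\beta)\leq\omega$, then $\beta=\sup\{\alpha+1:\alpha\in A_x\cap\beta\}$.
\item If $\cf(\beta)>\omega$, then each $y\in N_x\cap R_\beta$ equals $y^\alpha_i$ for some $\alpha\in A_x\cap\beta$ and some $i<\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements follow from elementarity. In (2), the equality $R_\beta=\bigcup_{\alpha<\beta}R_\alpha$ gives suitable $\alpha$ and $i$ in $N_x$. The ordinal $N_x\cap\omega_1$ is an initial segment of $A_x$, so $i<\zeta$.
\end{proof}

For the rest of the section, fix $\zeta<\omega_1$ and a finite atomless Borel measure $\mu$ on $2^\omega$. I show that $X_\zeta$ is $\mu$-null.

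\subsection{The Mathias Case}

The idea is that a set of small order type must skip one interval out of any sufficiently long sequence of intervals.

\begin{proof}[Proof of Theorem \ref{cover} under \textup{(M)}]
Every element of $R_\beta$ is eventually constant on the range of the Mathias real $r_\beta$, so $R_\beta$ is Lebesgue null. Each set of $\aleph_1$ reals is contained in some such $R_\beta$. Hence $\non(\Null)=\aleph_2$, and every $R_\alpha$ with $\alpha<\omega_2$ is $\mu$-null.

Recursively choose an increasing sequence $\langle\delta_\xi:\xi\leq\zeta+1\rangle$ in $\omega_2$ and $\mu$-null $G_\delta$ sets $U_\xi$, for $\xi\leq\zeta$, such that
\[
R_{\delta_\xi}\subseteq U_\xi\qquad\text{and}\qquad U_\xi\text{ is coded in }V_{\delta_{\xi+1}}.
\]
It suffices to show that $X_\zeta\subseteq\bigcup_{\xi\leq\zeta}U_\xi$.

Let $x\in X_\zeta$. Since $\otp(A_x)\leq\zeta$, there is $\xi\leq\zeta$ such that $A_x$ misses $[\delta_\xi,\delta_{\xi+1})$. Let $\beta$ be the least element of $A_x\cup\{\omega_2\}$ with $\beta\geq\delta_\xi$. Then $\beta\geq\delta_{\xi+1}$ and $A_x\cap\beta\subseteq\delta_\xi$. By Lemma \ref{model}, $\beta$ has uncountable cofinality and
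\[
N_x\cap R_\beta\subseteq R_{\delta_\xi}.
\]
If $\beta=\omega_2$, this gives $x\in R_{\delta_\xi}\subseteq U_\xi$.

Otherwise $\cf(\beta)=\omega_1$. Apply Lemma \ref{conc} over $V_\beta$. By elementarity, the set $Q$ it provides can be chosen to have a code in $N_x\cap R_\beta$. Then $Q\subseteq R_{\delta_\xi}\subseteq U_\xi$. Since $\beta\geq\delta_{\xi+1}$, the set $U_\xi$ is an intersection of open sets coded in $V_\beta$. Each of them contains $Q$ and therefore contains $x$. So $x\in U_\xi$.
\end{proof}

\subsection{The Laver Case}

Here I find a single countable set of ordinals that contains $A_x$ for $\mu$-almost every $x\in X_\zeta$. This leaves only countably many possibilities for such an $x$.

\begin{proof}[Proof of Theorem \ref{cover} under \textup{(L)}]
Each $r_\beta$ dominates the reals of $V_\beta$, so the set $L=\{r_\beta:\cf(\beta)=\omega_1\}$ is well-ordered by $<^*$. It is universally null by Fact \ref{scale}.

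Let $f^\alpha_i:2^\omega\to\omega^\omega$ be the Borel function coded by $y^\alpha_i$, or a constant function if $y^\alpha_i$ is not such a code. By Lemma \ref{fibres}(1), there is a countable $C(\alpha,i)\subseteq\omega_2$ such that
\[
Z(\alpha,i)=\{x:f^\alpha_i(x)=r_\beta\text{ for some }\beta\notin C(\alpha,i)\text{ of cofinality }\omega_1\}
\]
is $\mu$-null.

Define sets $B_\xi\subseteq\omega_2$ by recursion on $\xi<\zeta$. Writing $B_{<\xi}=\bigcup_{\eta<\xi}B_\eta$, let $B_\xi$ consist of
\begin{enumerate}
\item the ordinals $\sup\{\alpha+1:\alpha\in a\}$, for $a\subseteq B_{<\xi}$, and
\item the elements of $C(\alpha,i)$, for $\alpha\in B_{<\xi}$ and $i<\zeta$.
\end{enumerate}
The supremum in (1) depends only on the initial segment of $B_{<\xi}$ that $a$ generates. So, by induction, each $B_\xi$ is countable. Put $B=\bigcup_{\xi<\zeta}B_\xi$. The set
\[
Z=\bigcup_{\alpha\in B}\ \bigcup_{i<\zeta}\bigl(Z(\alpha,i)\cup\{y^\alpha_i\}\bigr)
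\]
is $\mu$-null. It remains to see that $X_\zeta\subseteq Z$.

Suppose that $x\in X_\zeta\setminus Z$. I show by induction on $\xi<\otp(A_x)$ that the $\xi$th element $\beta$ of $A_x$ lies in $B_\xi$. By the induction hypothesis, $A_x\cap\beta\subseteq B_{<\xi}$. If $\cf(\beta)\leq\omega$, then $\beta\in B_\xi$ by Lemma \ref{model}(1).

Assume that $\cf(\beta)=\omega_1$. Then $x\notin V_\beta$, for otherwise Lemma \ref{model}(2) would give $x=y^\alpha_i$ with $\alpha\in B$ and $i<\zeta$, and so $x\in Z$. By Lemma \ref{decode} and elementarity, $r_\beta=f(x)$ for a Borel function $f$ with a code in $N_x\cap R_\beta$. By Lemma \ref{model}(2), $f=f^\alpha_i$ for some $\alpha\in B_{<\xi}$ and $i<\zeta$. Since $x\notin Z(\alpha,i)$, it follows that $\beta\in C(\alpha,i)\subseteq B_\xi$. This completes the induction.

Thus $A_x\subseteq B$. Lemma \ref{model}(2), applied with $\beta=\omega_2$ and $y=x$, now gives $x=y^\alpha_i$ for some $\alpha\in B$ and $i<\zeta$. Hence $x\in Z$, a contradiction.
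\end{proof}

Combining this with the previous sections describes the ideal in these models.

\begin{corollary}
In each model of Theorem \ref{cover}, and in particular in the Laver and Mathias models, $\UN\equiv_T\Null^\mfc$ and
\[
\add(\UN)=\cov(\UN)=\aleph_1<\mfc<\cof(\UN).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{cover} and Lemma \ref{covlarge}, there is a universally null set of size $\mfc=\aleph_2$. Apply Theorem \ref{intro1} and the inequality $\mfd(\Null^\mfc)>\mfc$.
\end{proof}

\section{Conclusion and Questions}

The first of Goto's questions is now settled, and the other two are confined to models in which all universally null sets are small. A model of $\add(\Null)<\add(\UN)$ must satisfy $\add(\Null)<\non(\Null)<\cof(\Null)$, and it can have no universally null set of size $\cof(\Null)$. A negative answer to the following would therefore prove $\add(\UN)=\add(\Null)$ in $\ZFC$.

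\begin{question}
Is it consistent that $\add(\Null)<\non(\Null)$ and there is no universally null set of size $\cof(\Null)$?
\end{question}

A model of $\cof(\UN)<\cof(\SN)$ must also lack such a set, and it must satisfy $\mfc^{<\mfc}>\mfc$. The following is the first case that the arguments above do not reach.

\begin{question}
Suppose that $\mfc=\aleph_2<2^{\aleph_1}$ and every universally null set has size at most $\aleph_1$. Must $\cof(\SN)\leq\cof(\UN)$?
\end{question}

\end{document}
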